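\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aug}{\mathit{Aug}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title[Immersed fillings with prescribed augmentations]{Immersed Lagrangian fillings with prescribed topology and prescribed augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Rutherford proved that, for $\rho\neq1$, each $\rho$-graded $\Z/2$-valued augmentation of a Legendrian link in $J^1\R$ is induced by some immersed exact Lagrangian filling. We show that one filling can induce all augmentations at once, and that such a filling exists in every graded regular homotopy class. In particular, all augmentations of a knot with rotation number zero come from a single immersed Lagrangian disk. In the $\Z$-graded case we determine the possible induced augmentation sets completely: every set of homotopy classes of augmentations occurs, in every regular homotopy class. The same results hold for cobordisms, with relations in place of subsets.
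\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

An exact Lagrangian filling of a Legendrian link $\Lambda\subset J^1\R$ induces an augmentation of the Legendrian contact homology DGA $\alg(\Lambda)$ \cite{EHK}. Many augmentations do not come from embedded fillings, and Pan and Rutherford \cite{PR1,PR2} recover the missing ones by allowing double points. An immersed exact Lagrangian filling lifts to a {\bf conical Legendrian filling} $\Sigma\subset J^1(\R_{>0}\times\R)$, whose Reeb chords are the double points. Fix $\rho\geq0$ and a $\Z/\rho$-valued Maslov potential on $\Lambda$. If $\Sigma$ is embedded and {\bf $\rho$-graded}, meaning that the potential is extended over $\Sigma$, then there is a DGA map $f_\Sigma:\alg(\Lambda)\to\alg(\Sigma)$. Write $\Aug(\Lambda)$ for the finite set of homotopy classes of $\rho$-graded augmentations to $\Z/2$. The {\bf induced augmentation set}
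\[
I_\Sigma=\{[\alpha\circ f_\Sigma] \mid \alpha:\alg(\Sigma)\to\Z/2 \mbox{ a $\rho$-graded augmentation}\}\subset\Aug(\Lambda)
\]
is a Legendrian isotopy invariant of $\Sigma$.

The main theorem of \cite{PR2} says that for $\rho\neq1$ each element of $\Aug(\Lambda)$ lies in some $I_\Sigma$. Li \cite{Li} has recently extended this to augmentations with values in any field. The filling constructed in \cite{PR2} depends on the augmentation, and neither its topology nor the rest of $I_\Sigma$ is controlled. This leaves the following question.

\begin{question}\label{q:main}
Which subsets of $\Aug(\Lambda)$ are induced augmentation sets, and how does the answer depend on the topology of the filling?
\end{question}

Call two conical fillings {\bf regularly homotopic} if they are connected through Legendrian immersions with conical ends. Our main result is the following.

\begin{theorem}\label{thm:main}
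Let $\Lambda\subset J^1\R$ be a non-empty $\rho$-graded Legendrian link, and let $\Sigma_0$ be any $\rho$-graded conical Legendrian filling of $\Lambda$.
\begin{enumerate}
\item If $\rho\neq1$, then $\Sigma_0$ is regularly homotopic to an embedded $\rho$-graded conical Legendrian filling $\Sigma$ with $I_\Sigma=\Aug(\Lambda)$.
\item If $\rho=0$, then for every subset $S\subset\Aug(\Lambda)$ there is such a $\Sigma$ with $I_\Sigma=S$.
\end{enumerate}
\end{theorem}

The filling $\Sigma_0$ need not be connected, and its DGA need not have an augmentation. So the only restrictions on the topology of $\Sigma$ are those of Gromov's $h$-principle for immersions. The simplest topology gives the following.

\begin{corollary}\label{cor:disk}
Let $\rho\neq1$, and suppose that each component of $\Lambda$ has rotation number zero. Then $\Lambda$ has an immersed exact Lagrangian filling by disks, one for each component, that induces every $\rho$-graded augmentation up to homotopy. If $\rho=0$, then every subset of $\Aug(\Lambda)$ is the induced augmentation set of such a filling.
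\end{corollary}

The hypothesis on rotation numbers is necessary for a filling by disks. It is automatic when $\rho=0$, and also when $\rho$ is even and $\Lambda$ is a knot with an augmentation \cite{Sab}. For example, the maximal $\mathit{tb}$ torus knot $T(2,2n+1)$ has $N=(4^{n+1}-1)/3$ classes of $\Z$-graded augmentations; see \cite{EHK}. It therefore has $2^N$ regularly homotopic conical Legendrian disk fillings that are distinguished by $I_\Sigma$.

\subsection{Relations induced by cobordisms}
A conical Legendrian cobordism $\Sigma:\Lambda_-\to\Lambda_+$ induces a relation $I_\Sigma\subset\Aug(\Lambda_-)\times\Aug(\Lambda_+)$. Call a pair of augmentation classes {\bf cobordant} if it belongs to $I_\Sigma$ for some $\rho$-graded $\Sigma$; compare \cite{PR2,PR3}. Theorem \ref{thm:main} is the case $\Lambda_-=\emptyset$ of the next result, whose first part includes $\rho=1$.

\begin{theorem}\label{thm:cob}
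Let $\Sigma_0:\Lambda_-\to\Lambda_+$ be a $\rho$-graded conical Legendrian cobordism, with $\Lambda_\pm\subset J^1\R$ and $\Lambda_+\neq\emptyset$. Let $\mathcal R$ be the family of all relations $I_\Sigma$, where $\Sigma$ is embedded, $\rho$-graded and regularly homotopic to $\Sigma_0$.
\begin{enumerate}
\item For every $\rho$, the set of all cobordant pairs belongs to $\mathcal R$. If $\rho\neq1$, this set is $\Aug(\Lambda_-)\times\Aug(\Lambda_+)$.
\item If $\rho\neq1$, then $\mathcal R$ is independent of $\Sigma_0$ and is closed under unions.
\item If $\rho=0$, then $\mathcal R$ consists of all relations.
\end{enumerate}
\end{theorem}

For $\rho=1$, part (1) and \cite[Theorem 1.2(2)]{PR2} give a single cobordism from the standard unknot that induces every augmentation of $\Lambda_+$.

\begin{remark}
For $\rho\geq2$ we do not know whether every subset is an induced augmentation set. By part (2), it would be enough to realize the one-element sets. We also give no bound on the number of double points. There are obstructions to trading genus for a prescribed number of them \cite{CLLMPT,CP}.
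\end{remark}

\subsection{Methods and outline}
We compute $I_\Sigma$ with Morse complex families, as in \cite{PR2}, and we use the existence theorem of that paper as an input. The proof consists of three constructions.

\begin{enumerate}
\item We change the regular homotopy class of $\Sigma$ without changing $I_\Sigma$ (Proposition \ref{prop:class}). This uses the Legendrian ambient surgery of Dimitroglou Rizell \cite{DR}. Compressing a handle may create new augmentations, and we exclude them by stabilizing the two new disks in parallel. For related uses of stabilization see \cite{LS}.

\item We realize the union of two induced augmentation sets (Proposition \ref{prop:union}). The two surfaces are obtained by surgery on a common loose surface, which Murphy's $h$-principle \cite{Mur} provides, and we perform both surgeries at once. This idea is adapted from Lazarev's construction of maximal Weinstein structures \cite{Laz}. A further local modification makes the induced set exactly the union.

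\item For $\rho=0$, we construct a filling that induces one given augmentation and no other (Proposition \ref{prop:single}). We first order the sheets by Maslov potential, as one orders critical points by index in \cite{HW}. Augmentations then become sequences of flags, as in \cite{STZ}, and we modify these by the moves that underlie Legendrian weaves \cite{CZ}.
\end{enumerate}

Section \ref{sec:MCF} contains background and four local lemmas. The three constructions occupy Sections \ref{sec:surgery}--\ref{sec:single}, and Section \ref{sec:proof} combines them.

\section{Induced augmentation sets and Morse complex families}\label{sec:MCF}

Section \ref{sec:background} records what we need from \cite{PR2} and \cite{RS}. In Section \ref{sec:local} we determine the effect of four local changes of a front.

\subsection{Background}\label{sec:background}
Put $M=[0,1]\times\R$, with coordinates $(t,x)$. As in \cite[Sections 4.5 and 7]{PR2}, we replace conical cobordisms by compact Legendrian cobordisms $\Sigma\subset J^1M$. Unless stated otherwise, cobordisms are embedded and $\rho$-graded, with Maslov potential $\mu$, and have generic fronts. Isotopies and regular homotopies are fixed near the boundary.

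A {\bf Morse complex family} (MCF) $\calC$ on $\Sigma$ consists of the following data in $M$; see \cite{Hen,RS} and \cite[Section 5.1]{PR2}.
\begin{itemize}
\item Handleslide arcs, each joining two sheets of equal potential.
\item Super-handleslide points, each joining an upper sheet $u$ to a lower sheet $l$ with $\mu(u)=\mu(l)-1$.
\item Over each region in the complement of these and of the front singularities, a differential $d$ of degree one on the $\Z/2$-span of the sheets. It sends each sheet to a sum of higher sheets.
\end{itemize}
Across a handleslide arc, $d$ is conjugated by the corresponding elementary matrix. Across a crossing arc it is unchanged, if sheets are identified by continuity. At a cusp edge with upper sheet $a$ and lower sheet $b$, it acquires the direct summand $db=a$. Handleslide arcs may end at double points of such arcs, at super-handleslide points and at swallowtails, according to \cite[Axiom 5.5]{PR2}.

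Call a degree preserving, upper unitriangular matrix {\bf unipotent}. By inserting concentric handleslide circles in a region, we can conjugate $d$ near a point by any unipotent matrix.

Restricting MCFs to slices gives the notion of an MCF on a link. Two of these are equivalent if they are the ends of an MCF on the product cobordism. We use the following results of \cite{PR2}.
\begin{enumerate}
\item[(F1)] The set $I_\Sigma$ is an isotopy invariant, concatenation of cobordisms corresponds to composition of relations, and the trace of a Legendrian isotopy induces a bijection \cite[Sections 3 and 4.5]{PR2}.
\item[(F2)] The set $\Aug(\Lambda)$ is identified with the set of equivalence classes of MCFs on $\Lambda$, and $I_\Sigma$ is the set of boundary values $([\calC|_{\Lambda_-}],[\calC|_{\Lambda_+}])$ of MCFs on $\Sigma$. It is also the induced augmentation set of the cellular DGA \cite[Section 5.2]{PR2}.
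\item[(F3)] If $\rho\neq1$, every element of $\Aug(\Lambda)$ is induced by some filling \cite[Theorem 1.2]{PR2}.
\item[(F4)] An MCF on a link extends over the trace of any isotopy, and over the pinch move in the direction that joins two cusps. If $\rho\neq1$, it extends over the move that deletes a small standard unknot \cite[Section 7.2]{PR2}.
\end{enumerate}
By (F2), the reflection $\overline\Sigma$ of $\Sigma$ in the $t$-direction induces the transpose of $I_\Sigma$.

A {\bf block} over $U\subset M$ is the part of the front between two continuous graphs that are disjoint from the front. An MCF induces an MCF on each block: pass to subquotient complexes, and discard the handleslides and super-handleslides that involve other sheets. A path determines a continuation map between the complexes at its ends. This map is a quasi-isomorphism, and up to chain homotopy it depends only on the homotopy class of the path \cite[Section 4]{RS}. Thus {\it the homology of a block is a local system on $U$}.

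\subsection{Four local modifications}\label{sec:local}
Throughout this subsection $U\subset M$ is an open disk, over which the front has no singularities apart from those described. For a function $f$, write $\Sigma_f$ for the Legendrian with front $z=\pm f^{3/2}$ over $\{f\geq0\}$.

Suppose that $a$ is the sheet directly above $b$ over $U$, and that $\mu(a)=\mu(b)+1$. To {\bf make a hole} between $a$ and $b$ is to join them along a small cusp circle and delete them inside it. Call the result $\Sigma^h$. For an MCF on $\Sigma$, the coefficient $c=\langle db,a\rangle$ is constant on $U$, since unipotent conjugation does not change superdiagonal entries.

\begin{lemma}\label{lem:hole}
Every MCF on $\Sigma^h$ extends across the hole to an MCF on $\Sigma$ with $c=1$. Conversely, an MCF on $\Sigma$ with $c=1$ can be changed over $U$ to give an MCF on $\Sigma^h$.
\end{lemma}

\begin{proof}
For the first statement, add the direct summand $db=a$ inside the hole.

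For the second, work at a generic point of $U$. Replace the basis vector $a$ by $a'=db$. Then replace each sheet $S$ below $b$ by $S'=S+\langle dS,a'\rangle b$. This change of basis is unipotent. In the new basis only $db$ involves $a'$, so
\[
\langle dS',b\rangle=\langle d^2S',a'\rangle=0.
\]
Hence $a'$ and $b$ span a direct summand complementary to the other basis vectors. Realize the change of basis by handleslide circles, and make the hole inside them.
\end{proof}

A {\bf zigzag} is a front over an interval consisting of one strand with two cusps and no crossings.

\begin{lemma}\label{lem:zigzag}
Suppose that over some arc in $M$ a block consists of $n$ nearby vertical translates of a zigzag. Then for any MCF this block is acyclic. In particular, no MCF exists if $n=1$.
\end{lemma}

\begin{proof}
Between the cusps, the block is divided into three blocks $B_1,B_2,B_3$ of $n$ sheets each, numbered from the top. In one direction the sheets of $B_1\cup B_2$ all end at cusps, so this block is acyclic. In the other direction the same happens to $B_2\cup B_3$. Hence both connecting maps $H(B_3)\to H(B_2)\to H(B_1)$ are isomorphisms. Their composition is zero, as for any three-step filtered complex. So all three groups vanish.
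\end{proof}

\begin{lemma}\label{lem:circle}
Let $\rho\neq1$, and let $S,S'$ be adjacent sheets over $U$ with equal potentials. Let $\Sigma^\circ$ be obtained by pushing $S$ through $S'$ over a small disk, creating a crossing circle. Then $I_{\Sigma^\circ}=I_\Sigma$.
\end{lemma}

\begin{proof}
For degree reasons, $d$ has no entry between $S$ and $S'$. So the circle can be inserted in any region of an MCF on $\Sigma$, and $I_\Sigma\subset I_{\Sigma^\circ}$.

For the other inclusion we use the cellular DGA \cite[Section 4.1]{PR2}. Choose a compatible decomposition for $\Sigma^\circ$ in which the circle bounds a single $2$-cell $E$. It is also compatible with $\Sigma$. An augmentation assigns to each cell a triangular matrix indexed by the sheets, and these matrices satisfy equations of the same form for both surfaces. For $\Sigma^\circ$, the matrices on the cells of the circle have no entry between $S$ and $S'$. On $E$ the generator between these sheets has degree $1$, so its value is zero. The matrices are therefore triangular for $\Sigma$ as well. They define an augmentation for $\Sigma$ with the same boundary value.
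\end{proof}

\begin{lemma}\label{lem:band}
Suppose that $\Sigma$ and $\Sigma'$ differ only in one block over $U$. In local coordinates $(t,x)$, suppose that this block is $\Sigma_{t^2-x^2-s}$ for $\Sigma$ and $\Sigma_{t^2-x^2+s}$ for $\Sigma'$, with $s>0$ small. Then $I_\Sigma\subset I_{\Sigma'}$, with equality if $\rho\neq1$.
\end{lemma}

\begin{proof}
Given an MCF on $\Sigma$, choose a thin generic band joining the two cusp edges, and extend the summand $db=a$ along it. This gives an MCF on $\Sigma'$.

Conversely, the slice $t=0$ of $\Sigma'$ contains a small standard unknot. If $\rho\neq1$, then by (F4) the restriction of any MCF to this slice extends over the deletion of the unknot. Insert this cobordism, followed by its reflection, at $t=0$. The result is an MCF on a surface isotopic to $\Sigma$.
\end{proof}

\section{Surgery and regular homotopy classes}\label{sec:surgery}

In Section \ref{sec:disks} we recall ambient surgery, and in Section \ref{sec:lock} we arrange that it preserves $I_\Sigma$. Section \ref{sec:class} shows that any two graded regular homotopy classes are related by such surgeries. From now on $\Lambda_+\neq\emptyset$. Darboux coordinates $(q,p,z)$ have contact form $dz-p\,dq$, and all charts preserve the coorientation.

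\subsection{Surgery disks and nodes}\label{sec:disks}
Put $Q_1=q_1^2-q_2^2$ and $Q_2=q_1^2+q_2^2$. For $k=1,2$, regard the unit disk $D^k\subset\R^k\subset\R^2$ as a subset of the zero section of $J^1\R^2$. A $k$-dimensional {\bf surgery disk} $D$ for $\Sigma$ is the image of $D^k$ under a contact embedding of a neighborhood of $D^k$, such that the preimage of $\Sigma$ is $\Sigma_{Q_k-1}$. Replacing $Q_k-1$ by a function that is positive along $D^k$ gives the surgered surface $\Sigma[D]$. This can be done in an arbitrarily small neighborhood of $D$; see \cite[Section 4]{DR}.

A {\bf node} is a double point whose two tangent planes are transverse in the contact plane, together with an ordering of its branches. It has a chart in which the first branch has front $z=0$ and the second has front $z=-|q|^2$. We {\bf open} the node by pushing the second branch slightly down. We {\bf close} it by opening it and then making a hole. Up to isotopy the results do not depend on the chart, since conjugation by contact dilations deforms any change of chart to a linear one, and hence into $O(2)$.

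Shrinking a surgery disk to its center produces a surface with one singular point. For $k=2$ we can take this point to be a node. Closing the node recovers $\Sigma$, and opening it gives $\Sigma[D]$. The next lemma lets us see such local models in the actual front.

\begin{lemma}\label{lem:place}
Let $X\subset J^1M$ be a compact Legendrian surface, immersed away from an interior point $P$. Suppose that in a chart centered at $P$, the surface meets $\{q=0,\ z=0\}$ only at $P$. After a compactly supported contact isotopy, the chart agrees near $P$ with standard coordinates on $J^1M$, and the front of $X$ in a small box around the origin is just the front of this local model.
\end{lemma}

\begin{proof}
After shrinking, any two Darboux charts are related by a contact isotopy. This gives the first claim. The cotangent fiber through $P$ and the rest of $X$ are surfaces in a $5$-manifold. A small contact isotopy supported away from $P$ therefore makes them disjoint, and compactness gives the box.
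\end{proof}

By genericity we can also assume that the remaining sheets are nonsingular over the base of the box. These conclusions persist under small perturbations of $X$.

\subsection{Surgery that preserves the induced set}\label{sec:lock}
By a {\bf spun zigzag} we mean a Legendrian disk whose front is obtained by rotating a zigzag about a vertical axis. It agrees with the zero section near its boundary.

\begin{proposition}\label{prop:lock}
Let $D$ be a $k$-dimensional surgery disk for $\Sigma$, and suppose that the grading of $\Sigma$ extends to $\Sigma[D]$.
\begin{enumerate}
\item If $k=1$, then $I_\Sigma\subset I_{\Sigma[D]}$, with equality if $\rho\neq1$.
\item If $k=2$, then $\Sigma[D]$ can be altered on two disks to give a cobordism $\Sigma^*$ with $I_{\Sigma^*}=I_\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $D$ and apply Lemma \ref{lem:place}. Then (1) is Lemma \ref{lem:band}.

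In case (2), $\Sigma[D]$ has adjacent sheets $a,b$ over a disk $U$, and making a hole between them gives $\Sigma$. Fix a small spun zigzag $N$ over a subdisk of $U$. By an isotopy, make $a$ and $b$ equal to $z=\pm\delta$ over this subdisk, with $\delta$ very small. Replace them there by the vertical translates of $N$ by $\pm\delta$, and call the result $\Sigma^*$.

Apply Lemma \ref{lem:zigzag} along a radius. It shows that every MCF on $\Sigma^*$ has $\langle db,a\rangle=1$ over the flat outer collar of $N$. By Lemma \ref{lem:hole}, making a hole over this collar does not change $I_{\Sigma^*}$.

It remains to see that the surface with this hole is isotopic to $\Sigma$. Identify a neighborhood of $N$ with a neighborhood of the zero section of $J^1N$, preserving the contact form and using the identity near the collar. The two sheets with their hole become $\Sigma_f$ for a small function $f$ on $N$. Deforming $f$, we enlarge the hole until it contains the part of $N$ that is not flat. This is a Legendrian isotopy, and its result is the pair of flat sheets with a hole.
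\end{proof}

\subsection{Changing the regular homotopy class}\label{sec:class}
A {\bf phase structure} on a manifold $Y$ is a map $\phi:Y\to\R/\rho\Z$ together with a unit section $s$ of $\det(TY)\otimes\C$ satisfying $s^2=e^{2\pi i\phi}$. Here $(\det TY)^{\otimes2}$ is trivialized by a metric. When $\phi$ is constant, this amounts to an orientation.

A Legendrian immersion of a surface $F$ in $J^1M$ trivializes $TF\otimes\C$. The determinant of this trivialization gives a section $s$, and a grading is equivalent to a choice of $\phi$. Since $SU(2)$ is $2$-connected, trivializations are classified up to homotopy by their determinants. Gromov's $h$-principle \cite[Chapter 16]{EM} therefore takes the following form, relative to a given germ along $\partial F$.

\medskip
\noindent (H) {\it Every phase structure on $F$ is realized up to homotopy by a graded Legendrian immersion. Two immersions with homotopic phase structures are regularly homotopic.}
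\medskip

\noindent By general position, the immersion can be taken to be embedded, with interior disjoint from any given compact Legendrian surface, provided that this holds near $\partial F$.

Since $\pi_2(\R/\rho\Z)=0$, altering an immersion on a disk does not change its regular homotopy class. Also, (H) shows that if $\Lambda_-$ and $\Lambda_+$ are joined by a graded cobordism, then they are joined by a connected one.

\begin{proposition}\label{prop:class}
Let $\Sigma_0,\Sigma_1:\Lambda_-\to\Lambda_+$ be cobordisms. There is a cobordism $\Sigma$, regularly homotopic to $\Sigma_0$, with $I_\Sigma\supset I_{\Sigma_1}$. If $\rho\neq1$, then $I_\Sigma=I_{\Sigma_1}$.
\end{proposition}

\begin{proof}
Every closed surface with a phase structure bounds a $3$-manifold with a phase structure. Indeed, if $\rho>0$, perform surgery on the circles that form a regular level set of $\phi$. Afterwards $\phi$ is null-homotopic, so the surface is oriented and bounds.

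Apply this to the abstract surface obtained by gluing $\Sigma_0$ and $\Sigma_1$ along their boundaries. We obtain a $3$-dimensional cobordism $Y$ from $\Sigma_1$ to $\Sigma_0$, a product along the boundary, with a phase structure extending the given ones. We may take $Y$ connected. Since both ends are non-empty, it has a handle decomposition with handles of index $1$ and $2$ only.

We realize these handles one at a time. Suppose that a level of $Y$, with its phase structure, has been realized by a cobordism $\Sigma$, and let the next handle have index $k$. By the Legendrian neighborhood theorem, the attaching map extends to a contact embedding of a neighborhood of $\partial D^k$ in $J^1\R^2$ that takes $\Sigma_{Q_k-1}$ to $\Sigma$. Let $N$ be a neighborhood of $D^k$ in the part $\{Q_k\leq1\}$ of the zero section. We now have a Legendrian embedding of $N$ near $\partial D^k$.

The handle is a thickening of $N$, and in the model the phases of $N$ and $\Sigma$ differ by a constant along $\partial D^k$. After a shift by this constant, the phase structure of the handle gives one on $N$ that extends the phase structure of the germ. By (H), the germ extends to a Legendrian embedding of $N$ realizing it and meeting $\Sigma$ only along the attaching region. The neighborhood theorem for $N$ extends our contact embedding along $D^k$. This produces a surgery disk $D$ for which $\Sigma[D]$ realizes the next level of $Y$, with its phase structure.

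If $k=2$, replace $\Sigma[D]$ by the surface $\Sigma^*$ of Proposition \ref{prop:lock}. This does not change the homotopy class of the phase structure. By that proposition, each step preserves $I_\Sigma$, except that it may enlarge it when $\rho=1$. The last surface has the phase structure of $\Sigma_0$, so it is regularly homotopic to $\Sigma_0$ by (H).
\end{proof}

\section{Unions of induced augmentation sets}\label{sec:union}

We first state the consequence of Murphy's $h$-principle that we need, and then use it to combine two cobordisms.

\subsection{Loose cobordisms}
A connected Legendrian surface that contains a spun zigzag as a block is loose \cite{Mur}, since it contains the product of a circle with an arbitrarily small zigzag. Murphy's theorem, in the form of \cite[Proposition 2.1]{EMu}, concerns two loose embeddings of a connected manifold that agree outside a compact set. If they are formally Legendrian isotopic with compact support, then they are Legendrian isotopic with compact support.

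\begin{lemma}\label{lem:loose}
Let $F$ be connected, and let $f_0,f_1:F\to J^1M$ parametrize loose cobordisms. If $f_0$ and $f_1$ are regularly homotopic, then they are Legendrian isotopic.
\end{lemma}

\begin{proof}
The track of a homotopy from $f_0$ to $f_1$ maps a connected $3$-manifold to a simply connected $6$-manifold. Whitney's method makes it an embedding relative to the boundary. Concordance implies isotopy in codimension three \cite{Hud}, so there is a smooth isotopy $f_\tau$ from $f_0$ to $f_1$, fixed near $\partial F$.

We now have two paths of monomorphisms $TF\to\R^5$ with the same ends: the path $df_\tau$, and the path of Legendrian monomorphisms given by the regular homotopy. We need them to be homotopic. The Stiefel manifold $V_{5,2}=SO(5)/SO(3)$ is $2$-connected with $\pi_3=\Z/2$, so the only obstruction lies in
\[
H^3\big(F\times[0,1],\partial(F\times[0,1]);\Z/2\big)=\Z/2.
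\]
The composition $\pi_3(U(2))\cong\pi_3(SO(5))\to\pi_3(V_{5,2})$ is onto. Hence we can remove the obstruction by changing the path of Legendrian monomorphisms inside a ball. Thus $f_0$ and $f_1$ are formally Legendrian isotopic, and Murphy's theorem applies.
\end{proof}

\subsection{The union of two cobordisms}

\begin{proposition}\label{prop:union}
Given cobordisms $\Sigma_1,\Sigma_2:\Lambda_-\to\Lambda_+$, there is a cobordism $\Sigma$ with $I_\Sigma\supset I_{\Sigma_1}\cup I_{\Sigma_2}$. If $\rho\neq1$, then $I_\Sigma=I_{\Sigma_1}\cup I_{\Sigma_2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:class}, we may assume that $\Sigma_1$ and $\Sigma_2$ are regularly homotopic embeddings of a connected surface $F$.

\medskip
\noindent{\bf Step 1: A surface with two nodes.}
Choose small disjoint disks $\Delta_1,\Delta_2\subset F$. Directly beneath the image of $\Delta_i$ in the front of $\Sigma_i$, place a small standard Legendrian sphere $K_i$, whose front has two sheets and one cusp circle. Grade it so that its upper sheet has potential one less than $\Delta_i$. The sphere carries an MCF, and it can be moved by an isotopy to a part of $M$ over which $\Sigma_i$ has no sheets. So $I_{\Sigma_i\sqcup K_i}=I_{\Sigma_i}$.

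Make a hole between $\Delta_i$ and $K_i$. The resulting surface $\Sigma_i'$ is $\Sigma_i$ with a spun zigzag inserted in $\Delta_i$. Its hole is spanned by a surgery disk $D_i$, with $\partial D_i\subset\Delta_i$ and $\Sigma_i'[D_i]=\Sigma_i\sqcup K_i$.

By Lemma \ref{lem:loose}, an ambient contact isotopy takes $\Sigma_2'$ to $\Sigma_1'$, respecting the parametrizations. We may therefore regard $D_1$ and $D_2$ as surgery disks for a single surface $\Sigma'$. Their boundaries are disjoint, and general position makes the disks disjoint. Shrink them to nodes $n_1,n_2$. Opening $n_i$ and closing the other node gives $\Sigma'[D_i]$, which is isotopic to $\Sigma_i\sqcup K_i$.

The nodal surface is an immersion of $F$ and two spheres. At each node the first branch lies on $F$ and the second lies on a sphere.

\medskip
\noindent{\bf Step 2: Bringing the nodes together.}
Choose an open disk in $F$ containing both nodes, and identify it with $\R^2$. In a standard neighborhood, this disk is the zero section of $J^1\R^2$. We can arrange that the second branches at $n_1$ and $n_2$ are the cotangent fibers over $v\neq0$ and over $0$, at height $z=0$.

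Let $\chi(p)$ be a cutoff function with values in $[0,1]$, equal to $1$ near $p=0$. For $0\leq\eta\leq1$, replace the fiber over $v$ by the Legendrian
\[
\{q=\nabla g(p),\ z=p\cdot\nabla g(p)-g(p)\},\qquad g(p)=(v\cdot p)\big(1-(1-\eta)\chi(p)\big).
\]
Rescaling $\chi$ shrinks its support and leaves the bound on $|\nabla g|$ unchanged, so we can keep this deformation inside the standard neighborhood. Near $p=0$ the new branch is the fiber over $\eta v$. For $\eta>0$ it misses the fiber over $0$, because $\nabla g\neq0$ wherever $g=0$. So for $\eta>0$ this is an isotopy of nodal surfaces.

The contactomorphism $(q,p,z)\mapsto(q-p/2,\ p,\ z-|p|^2/4)$ fixes the zero section and takes the fiber over $w$ to the front $z=-|q-w|^2$. Apply Lemma \ref{lem:place} in this chart at $\eta=0$, and then take $\eta>0$ small. Over a disk $U$, the front now has a block of three sheets
\[
a:\ z=0,\qquad b_1:\ z=-|q-\eta v|^2,\qquad b_2:\ z=-|q|^2,
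\]
with $\mu(b_1)=\mu(b_2)=\mu(a)-1$. The sheets $b_1,b_2$ cross along a line. It divides $U$ into halves $U_1,U_2$, where $b_i$ is the higher of the two over $U_i$.

Open both nodes to obtain a cobordism $\widehat\Sigma$. For an MCF on $\widehat\Sigma$, let $c_i$ be the value of $\langle db_i,a\rangle$ over $U_i$. Making a hole between $a$ and $b_i$ closes $n_i$. By Lemma \ref{lem:hole},
\begin{equation}\label{eq:or}
I_{\Sigma_1}\cup I_{\Sigma_2}=\{\mbox{boundary values of MCFs on $\widehat\Sigma$ with $(c_1,c_2)\neq(0,0)$}\}.
\end{equation}
If $\rho=1$, take $\Sigma=\widehat\Sigma$.

\medskip
\noindent{\bf Step 3: Excluding $c_1=c_2=0$.}
Let $\rho\neq1$. Near a generic point of the crossing line, the differential of the block is $db_i=c_ia$. Its rank is constant on $U$, since the homology is a local system. Thus $(c_1,c_2)\neq(0,0)$ exactly when the differential of the block is non-zero.

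Over a small disk in $U_1$, push $b_1$ through $b_2$ to obtain $\widehat\Sigma^\circ$. Inside the new crossing circle, make a hole between $a$ and $b_2$. Let $\Sigma$ be the result.

Consider an MCF on $\widehat\Sigma$ with $(c_1,c_2)\neq(0,0)$. At a generic point of $U_1$, either $\langle db_2,a\rangle=1$, or this becomes true inside a handleslide circle joining $b_1$ to $b_2$. Insert the crossing circle there, and then the hole, using Lemma \ref{lem:hole}. By \eqref{eq:or}, we get $I_\Sigma\supset I_{\Sigma_1}\cup I_{\Sigma_2}$.

Conversely, an MCF on $\Sigma$ extends across the hole to an MCF on $\widehat\Sigma^\circ$. The differential of the block is non-zero inside the circle, hence everywhere on $U$. So $c_i=1$ for some $i$, where $c_i$ is measured outside the circle. Lemma \ref{lem:hole} gives an MCF on the surface with a hole between $a$ and $b_i$, away from the circle. By Lemma \ref{lem:circle}, we can then remove the circle without changing the induced set. What remains is $\widehat\Sigma$ with $n_i$ closed, so the boundary value lies in $I_{\Sigma_1}\cup I_{\Sigma_2}$.
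\end{proof}

\section{Fillings that induce a single augmentation}\label{sec:single}

In this section $\rho=0$, and we prove the following.

\begin{proposition}\label{prop:single}
For every $\epsilon\in\Aug(\Lambda)$ there is a filling $\Sigma$ with $I_\Sigma=\{\epsilon\}$.
\end{proposition}

Section \ref{sec:index} reduces the problem to fronts whose strands are ordered by potential. Sections \ref{sec:chambers} and \ref{sec:galleries} describe the MCFs on these fronts as sequences of flags. Section \ref{sec:rigid} constructs the filling.

\subsection{Self-indexed fronts}\label{sec:index}
Fix integers $m_j\geq0$, for $j\in\Z$, almost all zero. Let $L$ be the tangle that has, for each $j$, a nest of $m_j$ left cusps with upper potential $j+1$ and lower potential $j$. The nests are stacked with larger $j$ on top, so the strands leaving $L$ are in order of non-increasing potential. Let $R$ be the mirror image of $L$.

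Every $\Z$-graded link is isotopic to a front $\Lambda_\beta=L\beta R$, where $\beta$ is a word of crossings. To see this, start from plat position and rearrange the cusps by Reidemeister II moves. The same $m_j$ occur at both ends, since they are determined by the numbers $m_j+m_{j-1}$ of strands with potential $j$. Call $\Lambda_\beta$ {\bf self-indexed} if every crossing of $\beta$ is between strands of equal potential.

\begin{lemma}\label{lem:index}
For any $\Lambda=\Lambda_\beta$ there are a self-indexed front $\Lambda'$ and a cobordism $T:\Lambda'\to\Lambda$ such that $I_T$ is the graph of a surjection from a subset of $\Aug(\Lambda')$ to $\Aug(\Lambda)$.
\end{lemma}

\begin{proof}
Between $L$ and $R$, write the strands as graphs $z_i(x)$ with potentials $\mu_i$. Let $\chi(x)\geq0$ be supported between $L$ and $R$, and equal to $1$ on an interval containing all crossings. Let $T$ have the sheets
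\begin{equation}\label{eq:index}
z_i(x)+\kappa(t)\chi(x)\mu_i,
\end{equation}
where $\kappa$ decreases from a large constant near $t=0$ to zero near $t=1$. For generic $z_i$, this is an embedded cobordism with generic front, and its negative end is self-indexed. Note two properties.
\begin{enumerate}
\item[(a)] The order of two sheets with equal potential does not depend on $t$.
\item[(b)] If $\mu_i>\mu_k$ and sheet $i$ is above sheet $k$ in $\Lambda$ at $x$, then the same holds at every $(t,x)$.
\end{enumerate}
By (a) and (b), any MCF on $\Lambda$ extends over $T$ independently of $t$. This proves surjectivity.

Suppose next that $\epsilon_1$ and $\epsilon_2$ are related by $I_T$ to the same class. Then they are the ends of an MCF on $T\circ\overline T$. This surface again has the form \eqref{eq:index}, with $\kappa\geq0$. We claim that the same data form an MCF on the product cobordism of $\Lambda$.

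The handleslides are allowed there by (a). A super-handleslide has $\mu(u)<\mu(l)$ with $u$ above $l$. By (b), $u$ is above $l$ in $\Lambda$ too, so it is allowed. Finally, fix a generic $x$ and let $t$ vary. The matrix of $d$ changes only by conjugation with handleslide matrices, which are triangular for the order of $\Lambda$ at $x$. At the ends $d$ is triangular for that order, so it is triangular for all $t$. The remaining axioms are the same for the two surfaces, after a small perturbation to general position. This proves the claim, and hence $\epsilon_1=\epsilon_2$.
\end{proof}

\subsection{Chambers}\label{sec:chambers}
Let $(V,d)$ be the acyclic complex in which $V^j$ has the ordered basis
\begin{equation}\label{eq:basis}
e^j_1,\ \ldots,\ e^j_{m_j},\ de^{j-1}_{m_{j-1}},\ \ldots,\ de^{j-1}_1.
\end{equation}
It is the complex at the right end of $L$ for the MCF with no handleslides, with sheets listed from the top. Let $G$ be its group of degree preserving chain automorphisms.

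A {\bf chamber} is a choice of complete flag in each $V^j$. An ordered basis is {\bf adapted} to a chamber if its initial segments span the flags. Let $c_0$ be the chamber defined by \eqref{eq:basis}, and call the chambers in its $G$-orbit {\bf generic}. A {\bf panel} of type $(j,i)$ is a set of three chambers that differ only in the $i$-dimensional subspace of $V^j$. A {\bf gallery} is a sequence of chambers in which consecutive terms are distinct and lie in a panel. Its {\bf type} is the word formed by the types of these panels.

By Barannikov's normal form \cite{Bar}, each chamber has an adapted basis that is a disjoint union of pairs $\{v,dv\}$. The resulting pairing of positions depends only on the chamber, and it determines the $G$-orbit. We call the vectors $v$ sources and the vectors $dv$ targets.

\begin{lemma}\label{lem:chambers}
\begin{enumerate}
\item The stabilizer of $c_0$ in $G$ is trivial.
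\item A panel containing a generic chamber contains exactly two. Any two generic chambers are joined by a gallery of generic chambers.
\item There is a function $h$ from chambers to a finite ordered set such that each non-generic chamber $c$ lies in a panel whose other two chambers have $h<h(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element fixing $c_0$ acts on the span of the $e^j_i$ by a unitriangular matrix. It acts on the $de^j_i$ by the same matrix, and these are ordered in the opposite way. So the matrix is the identity.

(2) Consider a panel through $c_0$, corresponding to consecutive vectors $v,v'$ in \eqref{eq:basis}. One of its other chambers is obtained by exchanging $v$ and $v'$. This changes the pairing, so that chamber is not generic. The third is obtained by replacing $v$ with $v+v'$. It equals $gc_0$, where $g\in G$ fixes all sources but one and acts on that one by
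\[
e^j_i\mapsto e^j_i+e^j_{i+1},\qquad
e^j_{m_j}\mapsto e^j_{m_j}+de^{j-1}_{m_{j-1}},\qquad\mbox{or}\qquad
e^{j-1}_{i+1}\mapsto e^{j-1}_{i+1}+e^{j-1}_i.
\]
The three cases correspond to $v,v'$ being two sources, a source and a target, or two targets.

The first and third kinds of element generate the groups $GL_{m_j}(\Z/2)$ acting on the sources. The conjugates of the second kind under these groups generate all automorphisms that add targets to sources. So these elements generate $G$, and both claims follow by translation.

(3) Let $h_1$ count the pairs consisting of a target and a later source of the same degree. Let $h_2$ count the pairs of sources of equal degree that occur in the same order as their targets. Put $h=(h_1,h_2)$, ordered lexicographically. This function is $G$-invariant, and it vanishes exactly on the generic chambers.

If $h_1(c)>0$, there is a target $v$ immediately followed by a source $v'$. If $h_1(c)=0$ and $h_2(c)>0$, there are consecutive sources $v,v'$ with $dv$ before $dv'$. In both cases, exchanging $v$ and $v'$ lowers $h$. Also, in both cases the automorphism that sends $v'$ to $v'+v$ and fixes the other sources fixes $c$ and exchanges the other two chambers of the panel. So both of them have smaller $h$.
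\end{proof}

\subsection{Galleries and cobordisms}\label{sec:galleries}
Let $\Lambda_\beta$ be self-indexed. Regard $\beta$ as a type, where $(j,i)$ is the crossing of the $i$-th and $(i+1)$-st strands of potential $j$.

Consider an MCF on $\Lambda_\beta$. By induction on the number of cusps passed, each complex over $L$ is isomorphic by a unipotent map to the standard complex on its sheets. This isomorphism is unique by Lemma \ref{lem:chambers}(1). Hence it is compatible with the handleslides, and with the splittings at cusps. The same holds over $R$.

Starting from the right end of $L$, continuation now identifies all complexes over $\beta$ with $V$. The order of the sheets gives a chamber in each gap between crossings. We obtain a gallery of type $\beta$ that starts at $c_0$ and ends at a generic chamber. Call such galleries {\bf admissible}.

\begin{lemma}\label{lem:bijection}
This construction identifies $\Aug(\Lambda_\beta)$ with the set of admissible galleries of type $\beta$.
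\end{lemma}

\begin{proof}
Consider an MCF on the product cobordism. Over the rectangle between $L$ and $R$, the sheets of potential $j$ form a block with zero differential. So the spaces $V^j$ themselves form local systems on the rectangle, and these are trivial. Continuation in the $t$-direction is unipotent, so it preserves the flags and the identification with $V$ at the end of $L$. Hence equivalent MCFs have the same gallery.

Given an admissible gallery, choose at each crossing a basis that is adapted to one neighboring chamber and, after the transposition, to the other. At the two ends choose bases in which $d$ is standard. Successive bases differ by unipotent matrices, which we write as products of handleslides. This gives an MCF with the required gallery.

Finally, suppose that two MCFs have the same gallery. Their complexes are then related by unipotent isomorphisms $g_x$ that commute with continuation. Over $\beta$ these come from the identifications with $V$, and over $L$ and $R$ they come from the standard complexes. At a crossing, $g_x$ is triangular for both orders, and at a cusp it has the form $g'\oplus\mathrm{id}$. In either case it is a product of handleslides that can be moved past the singular point.

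At each singular point of the first MCF, insert this product together with its inverse, and move one of the two across. Between consecutive singular points, the two MCFs now have handleslide words with equal products. The unitriangular group over $\Z/2$ is presented by the relations that elementary matrices have order two, together with their commutator relations. Each of these is an equivalence of MCFs \cite[Section 7.2]{PR2}. So the two MCFs are equivalent.
\end{proof}

We use three {\bf moves} on galleries, each in both directions.
\begin{enumerate}
\item[(M1)] Replace a subgallery whose type is one side of a braid or commutation relation by the unique gallery with the same ends whose type is the other side.
\item[(M2)] Replace $c$ by $(c,c',c)$, where $c'\neq c$ lies in a panel with $c$.
\item[(M3)] Replace $(c,c'')$ by $(c,c',c'')$, where $\{c,c',c''\}$ is a panel.
\end{enumerate}
Any two galleries with the same ends are related by these moves. Indeed, if the type of a gallery is not a reduced word in the product of symmetric groups, then moves (M1) produce a repeated letter, and (M2) or (M3) shortens the gallery. Two galleries of reduced type with the same ends are related by moves (M1). See \cite[Chapters 2 and 3]{Ron}.

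\begin{lemma}\label{lem:moves}
Suppose that a move changes the type $\beta$ to $\beta'$. There is a cobordism between $\Lambda_\beta$ and $\Lambda_{\beta'}$ whose induced relation consists exactly of the pairs of admissible galleries related by a move of this kind at this position.
\end{lemma}

\begin{proof}
For (M1) take the trace of the corresponding isotopy. For (M2) take the clasp move, which creates two crossings between adjacent strands. For (M3) take the following standard sequence; compare \cite{CZ}. Here $l_k$, $r_k$ and $\sigma_k$ denote a left cusp, a right cusp and a crossing on strands $k,k+1$.
\begin{align*}
\sigma_k&\to(l_k\sigma_{k+1}r_k)\,\sigma_k\,(l_k\sigma_{k+1}r_k)
\to l_k\sigma_{k+1}\sigma_{k+2}\,r_kl_k\,\sigma_{k+1}r_k\\
&\to l_k\sigma_{k+1}\sigma_{k+2}\sigma_{k+1}r_k
\to l_k\sigma_{k+2}\sigma_{k+1}\sigma_{k+2}r_k\\
&\to\sigma_k\,(l_k\sigma_{k+1}r_k)\,\sigma_k\to\sigma_k\sigma_k.
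\end{align*}
The third arrow joins two cusps, and the others are isotopies. We carry out the sequence in a thin neighborhood of the two strands.

Each of these cobordisms is a product outside an $x$-interval $J$. Between $L$ and $R$, its front is divided into blocks, one for each $j$. At $t=0$, at $t=1$ and outside $J$, the $j$-th block has only sheets of potential $j$, so its complex is equal to its homology. The first paragraph of the proof of Lemma \ref{lem:bijection} therefore applies. It shows that the galleries at the two ends of any MCF agree outside $J$. This forces them to be related by the move.

Conversely, for (M1), and for (M3) starting from the shorter word, every MCF extends over the cobordism by (F4). The gallery at the other end is the required one, because it is determined by its chambers outside $J$. For (M2), insert cancelling handleslides so that on some interval the basis is adapted to $c$ and its transposition is adapted to $c'$. Then create the two crossings in that interval. This is allowed because $d$ has no entry between sheets of equal potential.
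\end{proof}

\subsection{Construction of the filling}\label{sec:rigid}

\begin{proof}[Proof of Proposition \ref{prop:single}]
The empty link is filled by the empty surface, so let $\Lambda\neq\emptyset$. By (F1) and Lemma \ref{lem:index}, we may assume that $\Lambda=\Lambda_\beta$ is self-indexed. Then $\epsilon$ is an admissible gallery $\gamma$. We construct $\Sigma$ from the top down.

\medskip
\noindent{\bf Step 1: Inserting detours.}
For each non-generic term $c$ of $\gamma$, choose a panel $\{c,c',c''\}$ as in Lemma \ref{lem:chambers}(3). Use (M2) twice to replace $c$ by
\[
(c,c',c,c'',c).
\]
Repeat this with the new terms $c'$ and $c''$ whenever they are non-generic. The process stops because $h$ decreases. We obtain a gallery $\gamma_1$ of type $\beta_1$ and a cobordism $W_1:\Lambda_{\beta_1}\to\Lambda_\beta$.

Suppose that $(\gamma_1',\gamma')\in I_{W_1}$, and that $\gamma_1'$ agrees with $\gamma_1$ at every position where $\gamma_1$ is generic. We claim that $\gamma'=\gamma$. By Lemma \ref{lem:moves}, for each replacement above, $\gamma_1'$ has one and the same chamber at the three positions of $c$. By induction on $h$, it has the chambers $c'$ and $c''$ at their respective positions. The chamber at the positions of $c$ lies in their panel and differs from both. Over $\Z/2$ a panel has three elements, so this chamber is $c$. This proves the claim.

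\medskip
\noindent{\bf Step 2: Passing to a generic gallery.}
The first and last terms of $\gamma_1$ are generic. By Lemma \ref{lem:chambers}(2), we can use moves to replace the subgallery between each two successive generic terms by a gallery of generic chambers. This gives a gallery $\gamma_2$ of type $\beta_2$, all of whose terms are generic, and a cobordism $W_2:\Lambda_{\beta_2}\to\Lambda_{\beta_1}$.

These moves keep the ends of each subgallery fixed. So by Lemma \ref{lem:moves}, any gallery related to $\gamma_2$ by $W_2$ agrees with $\gamma_1$ wherever $\gamma_1$ is generic. By Step 1, $\gamma$ is the only gallery related to $\gamma_2$ by $W_1\circ W_2$.

\medskip
\noindent{\bf Step 3: Forcing the generic gallery.}
Start with the product cobordism on $\Lambda_{\beta_2}$. In each gap between crossings, make concentric holes that remove all the sheets in the pairs prescribed by \eqref{eq:basis}. Thus for each $j$ we first remove the sheets in the positions of $de^j_1$ and $e^j_1$, then those in the positions of $de^j_2$ and $e^j_2$, and so on. Call the result $P$.

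By Lemma \ref{lem:hole}, an MCF on $P$ extends to an MCF on the product whose complex is standard at the center of each family of holes. Hence its two ends have the same gallery, and all terms of this gallery are generic. By Lemma \ref{lem:chambers}(2), there is only one such gallery of type $\beta_2$ starting at $c_0$, namely $\gamma_2$.

Conversely, take the product MCF for $\gamma_2$. In each gap, handleslide circles make its complex standard, and we can then insert the holes. So $I_P=\{(\gamma_2,\gamma_2)\}$.

\medskip
By (F3), some filling $\Sigma'$ of $\Lambda_{\beta_2}$ induces $\gamma_2$. Then $\Sigma=W_1\circ W_2\circ P\circ\Sigma'$ has $I_\Sigma=\{\gamma\}$.
\end{proof}

\section{Realizing sets of augmentations}\label{sec:proof}

We now combine the three constructions to prove the results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cob}]
It suffices to prove Theorem \ref{thm:cob}.

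(1) There are finitely many cobordant pairs. If there are none, take $\Sigma=\Sigma_0$. Otherwise choose a cobordism for each pair, and apply Proposition \ref{prop:union} repeatedly to obtain one cobordism that induces all of them. Proposition \ref{prop:class} replaces it by one that is regularly homotopic to $\Sigma_0$ and still induces all of them. By definition it can induce no other pair.

Suppose that $\rho\neq1$, and let $(\epsilon_-,\epsilon_+)$ be any pair. By (F3), there are fillings $\Sigma_\pm$ of $\Lambda_\pm$ inducing $\epsilon_\pm$. The concatenation $\Sigma_+\circ\overline{\Sigma_-}$ through the empty link induces $(\epsilon_-,\epsilon_+)$. So every pair is cobordant.

(2) By Proposition \ref{prop:class}, $\mathcal R$ consists of the relations induced by all graded cobordisms from $\Lambda_-$ to $\Lambda_+$. This family does not depend on $\Sigma_0$, and it is closed under unions by Proposition \ref{prop:union}.

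(3) Inserting a spun zigzag in $\Sigma_0$ gives the empty relation, by Lemma \ref{lem:zigzag}. Given $(\epsilon_-,\epsilon_+)$, use Proposition \ref{prop:single} to choose fillings with $I_{\Sigma_\pm}=\{\epsilon_\pm\}$. Then $\Sigma_+\circ\overline{\Sigma_-}$ induces exactly this one pair. Every non-empty relation is a finite union of one-element relations, so (2) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disk}]
On a component with rotation number zero, the phase $\phi$ is null-homotopic, so the phase structure extends over a disk. By (H), $\Lambda$ has a graded filling $\Sigma_0$ consisting of disks. Apply Theorem \ref{thm:main} and take the Lagrangian projection.
\end{proof}

\end{document}
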